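\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbH}{\mathbb H}
\newcommand{\bbU}{\mathbb U}
\newcommand{\bbY}{\mathbb Y}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\calf}{\mathcal F}
\newcommand{\calx}{\mathcal X}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Li}{L^{\infty-}}
\newcommand{\tk}{t_{k-1}}
\newcommand{\sumk}{\sum_{k=1}^n}
\newcommand{\stab}{\to^{d_s(\mathcal F)}}

\begin{document}
\title{Pathwise Nondegeneracy and Estimation of Volatility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
We give a short, self-contained proof of the theorem of Uchida and Yoshida on asymptotic mixed normality and convergence of moments for quasi likelihood estimators of volatility. It rests on two pathwise inequalities. The first bounds their key index $\chi_0$ from below in terms of the range and the H\"older constant of the covariate. The second bounds the estimation errors by a polynomial in $1/\chi_0$ and one variable with bounded moments. The original proof uses a right-continuity hypothesis uniformly in $\omega$. We show that the moment statement is false if this hypothesis is only pathwise, and we prove it under a condition that follows both from the uniform hypothesis and from the property that the original proof derives from it.

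\section{Introduction}

Let $Y$ be an $\mathsf m$-dimensional process of the form
\begin{equation}\label{model}
Y_t=Y_0+\int_0^t b_s\,ds+\int_0^t\sigma(X_s,\theta)\,dw_s,\qquad 0\le t\le T,
\end{equation}
on a stochastic basis $(\Omega,\calf,(\calf_t),P)$. Here $w$ is a standard Wiener process in $\bbR^{\mathsf r}$. The unknown drift $b$ and the $\mathsf d$-dimensional covariate $X$ are progressively measurable. The pair $(X,Y)$ is recorded at the times $t_k=kh$, $0\le k\le n$, where $h=T/n$. The parameter $\theta$ is to be estimated as $n\to\infty$ with $T$ fixed.

Mixed normal limits for this sampling scheme go back to Dohnal (1987) and Genon-Catalot and Jacod (1993). Uchida and Yoshida (2012), cited as UY below, added the Bayes type estimator and the convergence of all moments. They allow $\sigma(x,\cdot)$ to be uninformative at some states $x$, including the initial one.

Their proof has two parts. The first shows that a random identifiability index $\chi_0$ has all negative moments. It combines a Vandermonde type estimate at several scales with a repeated trial argument, which forces $X$ to make increments of prescribed sizes inside narrow cones. The second part proves stable convergence of the quasi likelihood random field in a function space. It then applies the polynomial type large deviation inequality and the general limit theorems of Yoshida (2011).

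Yoshida (2021) streamlined the general theory. That version still invokes the large deviation theorem of 2011, and it takes the nondegeneracy of $\chi_0$ as a hypothesis. Moment convergence without such a theorem was obtained by Nishiyama (2010) for $M$-estimators, by Negri and Nishiyama (2012) for $Z$-estimators, and by Nguyen (2026) for ergodic diffusions. We know of no other proof of the nondegeneracy criterion of UY.

Our first aim is to replace each part by a pathwise inequality. The first inequality is
\[
\chi_0\ \ge\ c\,H^{-3}R^{\kappa}.
\]
Here $H$ is a H\"older constant of $X$, and $R$ is the smallest range among finitely many one-dimensional projections of $X$. The reason is simple. A function with a nonvanishing derivative of some order is not small on a fixed fraction of any interval, and a H\"older path needs time to cross that fraction. The second inequality is
\[
\log\bbZ_n(u)\ \le\ K_n|u|-\chi_0|u|^2 .
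\]
It holds for the quasi likelihood ratio $\bbZ_n$ on the whole local parameter space, with $K_n$ bounded in every $L^q$. It bounds the estimators directly, and it also gives the large deviation inequality of UY in three lines.

Our second aim is to clarify one hypothesis. UY assume that the diffusion coefficients of $X$ are right-continuous at a stopping time. They do not specify the mode of continuity, but their proof draws from it an estimate that is uniform in $\omega$. With pathwise right-continuity alone, the stable convergence is true (Theorem \ref{th1}) and the moment statement is false (Example \ref{ex2}). We prove the moment statement under uniform right-continuity, and more generally under a condition that holds whenever the argument of UY applies (Theorem \ref{th2} and Remark \ref{remUY}). Their general Theorems 3--5 are recovered with unchanged hypotheses. Their separate geometric criterion is not treated here.

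The index $\chi_0$, the supporting functions and the use of Sobolev's inequality are taken from UY and Yoshida (2011). The other ingredients are classical in their own fields. Lemma \ref{sub} is a form of the sublevel set estimate behind van der Corput's lemma; see Carbery, Christ and Wright (1999). Lemma \ref{range} is an elementary relative of the lemma of Norris (1986). Oscillation is played against H\"older continuity in the pathwise Norris lemma of Hairer and Pillai (2013). Comparing a quadratic contrast with a Lipschitz fluctuation is the usual rate argument for $M$-estimators; see van der Vaart (1998, Section 5.8). The step function argument in Lemma \ref{clt} is in the manner of Rootz\'en (1980).

\section{Limit theorems for the quasi likelihood estimators}

The parameter set $\Theta\subset\bbR^{\mathsf p}$ is a bounded Lipschitz domain containing the true value $\theta^*$, and $\sigma$ extends continuously to $\bbR^{\mathsf d}\times\bar\Theta$. We keep the notation of UY: $\star$ is the transpose, $A^{\otimes2}=AA^\star$, $A[B]=\Tr(AB^\star)$, $\Delta_kY=Y_{t_k}-Y_{\tk}$ and $S=\sigma^{\otimes2}$. Put
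\[
Q(x,\theta)=\Tr\big(S(x,\theta)^{-1}S(x,\theta^*)-I\big)-\log\det\big(S(x,\theta)^{-1}S(x,\theta^*)\big).
\]
Then $Q\ge0$, because $\mu-1-\log\mu\ge0$ for $\mu>0$. Write $\Li=\bigcap_{q<\infty}L^q$. A nonnegative variable $V$ satisfies $1/V\in\Li$ if and only if $P[V\le\epsilon]=O(\epsilon^L)$ as $\epsilon\downarrow0$ for every $L$. The letters $c$ and $C$ denote positive nonrandom constants that do not depend on $n$.

The following three conditions are those of UY.

\begin{description}
\item[{[A1]}] (i) $\sup_t\|b_t\|_q<\infty$ for every $q>1$.

(ii) $\sigma$ is of class $C^2$ in $x$, and $\partial_x^i\sigma$ is of class $C^4$ in $\theta$ for $i\le2$. Moreover $|\partial_\theta^j\partial_x^i\sigma(x,\theta)|\le C(1+|x|)^C$ for $i\le2$, $j\le4$, and $\inf_{x,\theta}\det S(x,\theta)>0$.

\item[{[A2]}] (i) $dX_t=\tilde b_t\,dt+a_t\,dw_t+\tilde a_t\,d\tilde w_t$, where $\tilde w$ is a Wiener process on the same basis, independent of $w$. The coefficients are progressively measurable, and for every $q>1$,
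\[
\|X_0\|_q+\sup_t\big(\|\tilde b_t\|_q+\|a_t\|_q+\|\tilde a_t\|_q\big)<\infty .
\]
(ii) Put $\Sigma_t=a_t^{\otimes2}+\tilde a_t^{\otimes2}$. For some stopping time $\tau$ with $\operatorname{ess\,sup}\tau<T$ and some constant $\lambda>0$, the matrix $\Sigma_\tau$ is bounded, $\Sigma_\tau\ge2\lambda I$, and $a,\tilde a$ are right-continuous at $\tau$.

\item[{[A3]}] The support $\calx$ of the law of $X_\tau$ is compact. There are an open set $U\supset\calx$, a function $f:U\times\bar\Theta\to\bbR$, a number $\varrho>0$ and an integer $J\ge1$ with the following properties.

(i) $Q(x,\theta)\ge|f(x,\theta)|^\varrho\,|\theta-\theta^*|^2$ on $U\times\bar\Theta$.

(ii) For each $(x_0,\theta_0)\in U\times\bar\Theta$ there are a unit vector $\xi$ and a function $g(y,\theta)$, defined near $(\xi\cdot x_0,\theta_0)$ in $\bbR\times\bar\Theta$, such that
\[
|f(x,\theta)|\ge|g(\xi\cdot x,\theta)|\quad\text{near }(x_0,\theta_0).
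\]
The derivatives $\partial_y^jg$, $0\le j\le J$, are jointly continuous, and $\partial_y^jg(\xi\cdot x_0,\theta_0)\ne0$ for some $j<J$.
\end{description}
The function $g$ is the $C^J$-supporting function of UY, restricted to the line $\bbR\xi$.

We call the right-continuity in [A2](ii) \emph{uniform} if $\|a_{\tau+t}-a_\tau\|_\infty+\|\tilde a_{\tau+t}-\tilde a_\tau\|_\infty\to0$ as $t\downarrow0$. Much less will be needed. For $\delta>0$ and a unit vector $\xi$, let
\[
\tau_\delta=T\wedge\inf\{t\ge\tau:|X_t-X_\tau|\ge\delta\},\qquad
R(\xi,\delta)=\max_{\tau\le t\le\tau_\delta}|\xi\cdot(X_t-X_\tau)|.
\]
The condition we use is that this oscillation is rarely small.
\begin{description}
\item[{[O]}] $1/R(\xi,\delta)\in\Li$ for each unit vector $\xi$ and each $\delta>0$.
\end{description}

Up to an additive constant, the quasi log likelihood is
\[
\bbH_n(\theta)=-\frac12\sumk\Big\{\log\det S(X_{\tk},\theta)+h^{-1}S(X_{\tk},\theta)^{-1}\big[(\Delta_kY)^{\otimes2}\big]\Big\}.
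\]
Let $\hat\theta_n$ be any measurable maximizer of $\bbH_n$ on $\bar\Theta$. For a continuous prior density $\pi$ on $\Theta$, bounded away from $0$ and $\infty$, let
\[
\tilde\theta_n=\int_\Theta\theta\,e^{\bbH_n(\theta)}\pi(\theta)\,d\theta\Big/\int_\Theta e^{\bbH_n(\theta)}\pi(\theta)\,d\theta .
\]
Put $\hat u_n=\sqrt n(\hat\theta_n-\theta^*)$ and $\tilde u_n=\sqrt n(\tilde\theta_n-\theta^*)$. Throughout, $u_n$ stands for either of them. The information matrix $\Gamma$ has entries
\[
\Gamma^{ij}=\frac1{2T}\int_0^T\Tr\big((\partial_{\theta_i}S)S^{-1}(\partial_{\theta_j}S)S^{-1}\big)(X_t,\theta^*)\,dt .
\]
Let $\zeta$ be a standard normal vector in $\bbR^{\mathsf p}$, defined on an extension and independent of $\calf$. The symbol $\stab$ means $\calf$-stable convergence, that is, convergence in law jointly with every $\calf$-measurable random vector.

\begin{theorem}\label{th1}
Under {\rm[A1]--[A3]}, $\Gamma$ is positive definite a.s., and
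\begin{equation}\label{law}
u_n\stab\Gamma^{-1/2}\zeta .
\end{equation}
\end{theorem}

\begin{theorem}\label{th2}
Let {\rm[A1]--[A3]} hold. If the right-continuity in {\rm[A2](ii)} is uniform, or more generally if {\rm[O]} holds, then
\begin{equation}\label{mom}
E[\psi(u_n)]\to E[\psi(\Gamma^{-1/2}\zeta)]
\end{equation}
for every continuous function $\psi$ of at most polynomial growth.
\end{theorem}

Condition [O] is automatic under [A2] and [A3] when the diffusion coefficients of $X$ are continuous functions of $(t,X_t)$; see Remark \ref{remsuff}. It cannot be dropped in general, as the second example below shows.

\begin{example}\label{ex1}
Let all dimensions be one, $T=1$, $\Theta=(-1,1)$, $\theta^*=0$, $b=0$ and $\sigma(x,\theta)=\exp(\frac12\theta\sin x)$. Then
\[
Q(x,\theta)=e^{-\theta\sin x}-1+\theta\sin x\ge\frac{\theta^2\sin^2x}{2e},\qquad
\Gamma=\frac12\int_0^1\sin^2X_t\,dt .
\]
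Take $\tau=0$ and $X_0=0$. Conditions [A1] and [A3] hold with $f=g=(2e)^{-1/2}\sin x$ and $\varrho=J=2$. Both theorems apply to $X=w$, although $\sigma(X_0,\theta)$ does not depend on $\theta$.
\end{example}

\begin{example}\label{ex2}
In the same model, let $X_t=w_{t\wedge\nu^2}$, where $\nu$ is $\calf_0$-measurable and uniform on $(0,1)$. Then $\tilde a=\tilde b=0$ and $a_t=1_{\{t<\nu^2\}}$. Hence [A2] holds, and $a$ is right-continuous at $0$ both pathwise and in every $L^q$, $q<\infty$. However, $E[\Gamma\mid\nu]\le\nu^2/2$, so Jensen's inequality gives
\[
E[\Gamma^{-1/2}]\ge E[\sqrt2/\nu]=\infty .
\]
The right-hand side of \eqref{mom} therefore does not exist for $\psi(u)=u$. Moreover $E|u_n|\to\infty$, by Theorem \ref{th1} and Fatou's lemma.
\end{example}

Section \ref{sec3} states general versions of the theorems in terms of $\chi_0$. The lower bound for $\chi_0$ is proved in Section \ref{sec4} and applied in Section \ref{sec5}. The general versions are proved in Section \ref{sec6}. Besides basic It\^o calculus, we use only the Burkholder--Davis--Gundy (BDG) inequalities, Kolmogorov's continuity criterion, Sobolev's inequality and the central limit theorem for i.i.d.\ vectors.

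\section{The key index and generalized limit theorems}\label{sec3}

On $\bbU_n=\sqrt n(\Theta-\theta^*)$ and its closure, let
$\bbZ_n(u)=\exp\{\bbH_n(\theta^*+u/\sqrt n)-\bbH_n(\theta^*)\}$. The limit contrast and the key index are
\[
\bbY(\theta)=-\frac1{2T}\int_0^TQ(X_t,\theta)\,dt,\qquad
\chi_0=\inf_{\theta\in\Theta\setminus\{\theta^*\}}\frac{-\bbY(\theta)}{|\theta-\theta^*|^2}.
\]
The next two conditions are also those of UY.
\begin{description}
\item[{[H1]}] [A1] holds, $X_0\in\Li$, and $\|X_t-X_s\|_q\le C_q|t-s|^{1/2}$ for all $s,t$ and $q>1$.
\item[{[H2]}] $1/\chi_0\in\Li$.
\end{description}
By the BDG inequality, [A1] and [A2](i) imply [H1].

\begin{theorem}\label{th3}
Under {\rm[H1]} and {\rm[H2]}, for each $L>0$ there is a constant $C_L$ such that
\[
P\Big[\sup_{u\in\bbU_n,\ |u|\ge r}\bbZ_n(u)\ge e^{-r}\Big]\le C_L\,r^{-L}\qquad(r>0,\ n\ge1).
\]
\end{theorem}

\begin{theorem}\label{th4}
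Let {\rm[A1]} and {\rm[A2](i)} hold. If $\chi_0>0$ a.s., then $\Gamma$ is positive definite a.s.\ and \eqref{law} holds. Under {\rm[H2]}, \eqref{mom} holds as well.
\end{theorem}

Theorem \ref{th3} is a by-product, and no other proof below uses it.

\section{Nondegeneracy of the key index}\label{sec4}

We assume [A2] in this section. Since $\|X_t-X_s\|_q\le C_q|t-s|^{1/2}$ for every $q$, Kolmogorov's criterion (Revuz and Yor, 1999, Theorem I.2.1) gives
\[
H:=1+\sup_{s<t}\frac{|X_t-X_s|}{(t-s)^{1/3}}\in\Li .
\]
Thus $X$ needs time at least $(l/H)^3$ to move a distance $l$. In particular,
\begin{equation}\label{exit}
\tau_\delta-\tau\ge(T-\tau)\wedge(\delta/H)^3 .
\end{equation}

\subsection{Two preliminary estimates}

\begin{lemma}\label{sub}
Let $\gamma$ be of class $C^j$ on a compact interval $\mathcal I$ of length $R>0$, and let $|\gamma^{(j)}|\ge\delta>0$ on $\mathcal I$. Put $l=4^{-j}R$. Then $|\gamma|\ge\delta l^j$ on some closed subinterval of length $l$.
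\end{lemma}

\begin{proof}
Suppose that $|\phi'|\ge m>0$ on an interval of length $4s$. Then $\phi$ is monotone. As one moves away from the midpoint in a suitable direction, $|\phi|$ therefore grows at rate at least $m$. Hence $|\phi|\ge ms$ on one of the two outer quarters. Apply this successively to $\phi=\gamma^{(j-1)},\dots,\gamma$, each time on the quarter just found. Every one of these quarters has length at least $l$.
\end{proof}

\begin{lemma}\label{range}
Let $V(\xi,\delta)=\int_\tau^{\tau_\delta}\xi^\star\Sigma_t\xi\,dt$. For $q\ge2$ and $0<\epsilon\le1$,
\[
P[R(\xi,\delta)<\epsilon]\le P[V(\xi,\delta)\le\sqrt\epsilon\,]+C_q\,\epsilon^{q/2}.
\]
\end{lemma}

\begin{proof}
Put $Z_t=\xi\cdot(X_t-X_\tau)$ for $t\ge\tau$, and $\rho=\tau_\delta\wedge\inf\{t\ge\tau:|Z_t|\ge\epsilon\}$. By It\^o's formula,
\[
\int_\tau^\rho\xi^\star\Sigma_t\xi\,dt=Z_\rho^2-2\int_\tau^\rho Z_t\,\xi\cdot dX_t .
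\]
We have $|Z|\le\epsilon$ on $[\tau,\rho]$. By [A2](i) and the BDG inequality, the right-hand side has $L^q$-norm at most $C_q\epsilon$. On $\{R(\xi,\delta)<\epsilon\}$ we have $\rho=\tau_\delta$, so the left-hand side equals $V(\xi,\delta)$. Now apply Markov's inequality at the level $\sqrt\epsilon$.
\end{proof}

\subsection{A pathwise lower bound for $\chi_0$}

\begin{proposition}\label{key}
Under {\rm[A1]--[A3]} there are nonrandom numbers $c,\delta>0$ and nonrandom unit vectors $\xi_1,\dots,\xi_N$ such that
\[
\chi_0\ge c\,H^{-3}\min_{i\le N}R(\xi_i,\delta)^{J\varrho+3}\qquad\text{a.s.}
\]
\end{proposition}

\begin{proof}
For $(x_0,\theta_0)\in\calx\times\bar\Theta$, take $\xi$, $g$ and $j$ from [A3](ii). By continuity there is $\epsilon\in(0,1)$ such that
\begin{equation}\label{local}
x\in U,\qquad |f(x,\theta)|\ge|g(\xi\cdot x,\theta)|,\qquad|\partial_y^jg(\xi\cdot x,\theta)|\ge\epsilon
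\end{equation}
whenever $|x-x_0|<2\epsilon$, $\theta\in\bar\Theta$ and $|\theta-\theta_0|<\epsilon$. Finitely many of the products of open balls $B(x_0,\epsilon)\times B(\theta_0,\epsilon)$ cover $\calx\times\bar\Theta$. Let $\xi_1,\dots,\xi_N$ be their directions, and let $\delta$ be the smallest of their radii.

Fix a path with $X_\tau\in\calx$ and $H<\infty$, and fix $\theta\ne\theta^*$. Choose a member of the cover that contains $(X_\tau,\theta)$, with its data $\xi,g,j$. Then \eqref{local} holds at $x=X_t$ for all $t\in[\tau,\tau_\delta]$. We may assume that $R=R(\xi,\delta)$ is positive. Note that $R\le\delta<1$.

During $[\tau,\tau_\delta]$, the continuous path $\xi\cdot X$ covers an interval of length $R$. By Lemma \ref{sub}, $|g(\cdot,\theta)|\ge\delta l^j$ on a subinterval of length $l=4^{-j}R$. The path crosses this subinterval from one end to the other, so it spends time at least $(l/H)^3$ there. Since $Q\ge0$, Condition [A3](i) gives
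\[
\frac1{|\theta-\theta^*|^2}\int_0^TQ(X_t,\theta)\,dt\ \ge\ (l/H)^3(\delta l^j)^\varrho\ \ge\ \delta^\varrho H^{-3}(4^{-J}R)^{J\varrho+3}.
\]
The last expression depends on $\theta$ only through the choice of $\xi\in\{\xi_1,\dots,\xi_N\}$. Take the infimum over $\theta$.
\end{proof}

\section{Proof of Theorems \ref{th1} and \ref{th2}}\label{sec5}

Let $\eta$ be the largest $s\in[0,T-\tau]$ such that $\Sigma_t\ge\lambda I$ for almost every $t\in[\tau,\tau+s]$. By \eqref{exit},
\begin{equation}\label{V}
V(\xi,\delta)\ge\lambda\big(\eta\wedge(\delta/H)^3\big).
\end{equation}
Condition [A2](ii) gives $\eta>0$ a.s. Letting $\epsilon\downarrow0$ in Lemma \ref{range}, we get $R(\xi,\delta)>0$ a.s. Proposition \ref{key} then gives $\chi_0>0$ a.s., and Theorem \ref{th1} follows from Theorem \ref{th4}.

Lemma \ref{range} and \eqref{V} also show that
\begin{equation}\label{eta}
1/\eta\in\Li\quad\Longrightarrow\quad\text{[O]}.
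\end{equation}
If the right-continuity is uniform, then $\eta$ is bounded below by a positive constant, so [O] holds. Under [O], Proposition \ref{key} and H\"older's inequality give [H2]. Hence Theorem \ref{th2} also follows from Theorem \ref{th4}. \qed

\section{Proof of Theorems \ref{th3} and \ref{th4}}\label{sec6}

Assume [H1]. Let $F$ be any of $\partial_\theta^j\sigma$, $\partial_\theta^jS^{-1}$ and $\partial_\theta^jQ$, with $j\le3$. By [A1](ii), both $F$ and its local Lipschitz constant in $x$ grow at most polynomially, uniformly in $\theta$. Therefore
\begin{equation}\label{reg}
\big\|\sup_\theta|F(X_t,\theta)|\big\|_q\le C_q,\qquad
\sup_\theta\|F(X_t,\theta)-F(X_s,\theta)\|_q\le C_q|t-s|^{1/2}.
\end{equation}
Write $\sigma_t=\sigma(X_t,\theta^*)$ and $S_t=\sigma_t^{\otimes2}$. Then
\[
\Delta_kY=\sigma_{\tk}\Delta_kw+e_k,\qquad
e_k=\int_{\tk}^{t_k}b_t\,dt+\int_{\tk}^{t_k}(\sigma_t-\sigma_{\tk})\,dw_t,
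\]
and $\|e_k\|_q\le C_qh$ by \eqref{reg} and the BDG inequality. Squaring gives
\begin{equation}\label{D}
D_k:=h^{-1}(\Delta_kY)^{\otimes2}-S_{\tk}=\sigma_{\tk}\varepsilon_k\sigma_{\tk}^\star+r_k,
\end{equation}
where
\[
\varepsilon_k=h^{-1}(\Delta_kw)^{\otimes2}-I,\qquad
h\,r_k=e_k(\Delta_kw)^\star\sigma_{\tk}^\star+\sigma_{\tk}(\Delta_kw)e_k^\star+e_k^{\otimes2}.
\]
The matrix $\varepsilon_k$ is centered and independent of $\calf_{\tk}$, and its law depends on neither $k$ nor $n$. Also $\|r_k\|_q\le C_q\sqrt h$.

Fix $\delta_0\in(0,1]$ with $B(\theta^*,\delta_0)\subset\Theta$, and put
\[
\Delta_n=n^{-1/2}\partial_\theta\bbH_n(\theta^*),\qquad
\Lambda_n(u)=\Delta_n\cdot u-\tfrac12u^\star\Gamma u .
\]

\begin{lemma}\label{env}
Under {\rm[H1]}, $\Gamma\ge2\chi_0I$. Moreover, there are random variables $K_n\ge1\vee|\Delta_n|$, bounded in every $L^q$, such that for all $u\in\bar\bbU_n$,
\begin{gather}
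-K_n(|u|+|u|^2)\le\log\bbZ_n(u)\le K_n|u|-\chi_0|u|^2,\label{two}\\
|\log\bbZ_n(u)-\Lambda_n(u)|\le K_n\,n^{-1/2}(|u|^2+|u|^3).\label{laq}
\end{gather}
\end{lemma}

\begin{proof}
Let $A_t(\theta)=S(X_t,\theta)^{-1}-S_t^{-1}$. By the definitions of $Q$ and $D_k$,
\begin{equation}\label{split}
\bbH_n(\theta)-\bbH_n(\theta^*)=-\frac12\sumk\big\{Q(X_{\tk},\theta)+A_{\tk}(\theta)[D_k]\big\}=n\bbY(\theta)+\sqrt n\,G_n(\theta),
\end{equation}
where
\[
G_n(\theta)=\frac{\sqrt n}{2T}\sumk\int_{\tk}^{t_k}\big\{Q(X_t,\theta)-Q(X_{\tk},\theta)\big\}dt-\frac1{2\sqrt n}\sumk A_{\tk}(\theta)[D_k].
\]
We claim that $\sup_{n,\theta}\|\partial_\theta^jG_n(\theta)\|_q<\infty$ for $j\le3$ and $q\ge2$. For the first sum this follows from \eqref{reg}. In the second sum, insert \eqref{D}. The terms containing $\varepsilon_k$ are martingale differences bounded in $L^q$, so their sum is $O(\sqrt n)$ in $L^q$ by Burkholder's inequality. The terms containing $r_k$ add up to $O(n\sqrt h)=O(\sqrt n)$. This proves the claim.

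On the bounded Lipschitz domain $\Theta$, Sobolev's inequality states that
\[
\sup_\Theta|F|^q\le C\int_\Theta(|F|^q+|\partial_\theta F|^q)\,d\theta\qquad(F\in C^1(\Theta),\ q>\mathsf p);
\]
see Adams and Fournier (2003, Theorem 4.12). Write $\|F\|_{C^k}=\max_{j\le k}\sup_\Theta|\partial_\theta^jF|$. It follows that $\|G_n\|_{C^2}$ is bounded in every $L^q$. Also $\|\bbY\|_{C^3}\in\Li$ by \eqref{reg}. We take $K_n=1+C(\|G_n\|_{C^2}+\|\bbY\|_{C^3})$ with $C$ large.

Since $\partial_{\theta_i}Q(x,\theta)=\Tr\{S^{-1}(\partial_{\theta_i}S)(I-S^{-1}S(x,\theta^*))\}$ with $S=S(x,\theta)$, we have
\[
\bbY(\theta^*)=G_n(\theta^*)=0,\qquad\partial_\theta\bbY(\theta^*)=0,\qquad\partial_\theta^2\bbY(\theta^*)=-\Gamma,\qquad\partial_\theta G_n(\theta^*)=\Delta_n .
\]
Letting $\theta\to\theta^*$ in $\bbY(\theta)\le-\chi_0|\theta-\theta^*|^2$ gives $\Gamma\ge2\chi_0I$.

On all of $\Theta$, a function $F$ differs from its Taylor polynomial of degree $k-1$ at $\theta^*$ by at most $C\|F\|_{C^k}|\theta-\theta^*|^k$. Inside $B(\theta^*,\delta_0)$ this is Taylor's formula, and outside it holds because $|\theta-\theta^*|\ge\delta_0$. Apply this to $G_n$ with $k=1,2$ and to $\bbY$ with $k=2,3$, at $\theta=\theta^*+u/\sqrt n$. Together with \eqref{split} and $n\bbY(\theta)\le-\chi_0|u|^2$, this gives \eqref{two} and \eqref{laq} on $\bbU_n$. They extend to the closure by continuity.
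\end{proof}

When $\chi_0>0$, put $M_n=K_n\vee\chi_0^{-1}\ge1$. By Lemma \ref{env},
\begin{equation}\label{up}
\log\bbZ_n(u)\le M_n|u|-|u|^2/M_n\ \text{ on }\bar\bbU_n,\qquad
\Lambda_n(u)\le M_n|u|-|u|^2/M_n\ \text{ on }\bbR^{\mathsf p}.
\end{equation}
The sequence $(M_n)$ is tight if $\chi_0>0$ a.s. It is bounded in every $L^q$ under [H2].

\begin{proof}[Proof of Theorem \ref{th3}]
If $r>2M_n^2$, then \eqref{up} gives $\log\bbZ_n(u)\le r(M_n-r/M_n)<-r$ for all $|u|\ge r$. The probability in question is therefore at most $P[2M_n^2\ge r]\le C_Lr^{-L}$.
\end{proof}

The only limit theorem we need concerns the vector $\Delta_n$.

\begin{lemma}\label{clt}
Under {\rm[A1]} and {\rm[A2](i)}, $\Delta_n\stab\Gamma^{1/2}\zeta$.
\end{lemma}

\begin{proof}
Let $B_t^i=\frac12S_t^{-1}\partial_{\theta_i}S(X_t,\theta^*)S_t^{-1}$ and $\phi_t^i=\sigma_t^\star B_t^i\sigma_t$, so that $\Gamma^{ij}=\frac2T\int_0^T\Tr(\phi_t^i\phi_t^j)\,dt$. By \eqref{split} and \eqref{D}, in vector notation,
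\[
\Delta_n=N_n(\phi)+\frac1{\sqrt n}\sumk B_{\tk}[r_k],\qquad
N_n(\phi):=\frac1{\sqrt n}\sumk\phi_{\tk}[\varepsilon_k].
\]

\emph{The remainder.} Write $E_{k-1}=E[\,\cdot\mid\calf_{\tk}]$. By orthogonality, replacing $r_k$ by $E_{k-1}r_k$ changes the remainder by $O(\sqrt h)$ in $L^2$. The terms $e_k^{\otimes2}$ contribute $O(\sqrt h)$ in $L^1$. By the Cauchy--Schwarz inequality, the remainder thus tends to $0$ in $L^1$ provided that
\begin{equation}\label{cross}
\sumk\big\|E_{k-1}[e_k(\Delta_kw)^\star]\big\|_2=o(\sqrt h).
\end{equation}
Put $b_t=0$ outside $[0,T]$. For $t\le t_k$ the variable $b_{t-h}$ is $\calf_{\tk}$-measurable, so
\[
E_{k-1}[e_k(\Delta_kw)^\star]=\int_{\tk}^{t_k}E_{k-1}\big[(b_t-b_{t-h})(\Delta_kw)^\star\big]\,dt+\int_{\tk}^{t_k}E_{k-1}[\sigma_t-\sigma_{\tk}]\,dt .
\]
The first integrand has $L^2$-norm at most $C\sqrt h\,\|b_t-b_{t-h}\|_2$, by the conditional Cauchy--Schwarz inequality. The second has $L^2$-norm at most $Ch$, by It\^o's formula and [A2](i). The sum in \eqref{cross} is therefore at most
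\[
C\sqrt h\int_0^T\|b_t-b_{t-h}\|_2\,dt+Ch .
\]
This is $o(\sqrt h)$, because time translation is continuous in $L^2(\bbR\times\Omega)$.

\emph{The main term.} Let $W_t^n=n^{-1/2}\sum_{k:\,\tk<t}\varepsilon_k$. Let $W$ be a Wiener process with values in the symmetric matrices, independent of $\calf$, such that $E\big[\alpha[W_t]\,\beta[W_t]\big]=(2t/T)\Tr(\alpha\beta)$ for symmetric $\alpha,\beta$. The pairs $(\varepsilon_k,h^{-1/2}\Delta_kw)$ are i.i.d.\ with a fixed law, and their two components are uncorrelated by parity. By the central limit theorem, $(W^n,w)\to(W,w)$ in finite-dimensional distributions.

Hence, if $F$ is a bounded continuous function of finitely many coordinates, then
\[
E[F(W^n)\Phi]\to E[F(W)]\,E[\Phi]
\]
whenever $\Phi$ is such a function of $w$. By density in $L^1$, this extends to all bounded $\sigma(w)$-measurable $\Phi$. Since $W^n$ is a function of $w$, conditioning on $w$ extends it to all bounded $\calf$-measurable $\Phi$. So the finite-dimensional convergence $W^n\to W$ is $\calf$-stable.

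Let $s_l=lT/m$, and let $\phi^{(m)}_t=\phi_{s_{l-1}}$ for $s_{l-1}\le t<s_l$. As $n\to\infty$,
\[
N_n(\phi^{(m)})=\sum_{l=1}^m\phi_{s_{l-1}}[W^n_{s_l}-W^n_{s_{l-1}}]\ \stab\ \sum_{l=1}^m\phi_{s_{l-1}}[W_{s_l}-W_{s_{l-1}}].
\]
Given $\calf$, the limit is centered normal with covariances $\frac2m\sum_l\Tr(\phi^i_{s_{l-1}}\phi^j_{s_{l-1}})$. These Riemann sums tend to $\Gamma^{ij}$ a.s.\ as $m\to\infty$. Finally, $\sup_n\|N_n(\phi)-N_n(\phi^{(m)})\|_2\le Cm^{-1/2}$ by orthogonality and \eqref{reg}. Letting $m\to\infty$ gives $N_n(\phi)\stab\Gamma^{1/2}\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}]
Suppose that $\chi_0>0$ a.s. Then $\Gamma$ is positive definite by Lemma \ref{env}.

\emph{Bounds.} Since $\bbZ_n(\hat u_n)\ge\bbZ_n(0)=1$, inequality \eqref{up} gives
\begin{equation}\label{bml}
|\hat u_n|\le M_n^2 .
\end{equation}
Put $\pi_n(u)=\pi(\theta^*+u/\sqrt n)/\pi(\theta^*)$ and $z_n=\pi_n\bbZ_n$ on $\bbU_n$, and let both vanish elsewhere. Then $\tilde u_n=\int uz_n\,du/\int z_n\,du$. By \eqref{two}, $\bbZ_n(u)\ge e^{-2}$ for $|u|<\delta_0/M_n$. By \eqref{up}, $\bbZ_n(u)\le e^{-|u|}$ for $|u|\ge2M_n^2$. Splitting the numerator at $|u|=2M_n^2$, we obtain
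\begin{equation}\label{bb}
\int z_n\,du\ge cM_n^{-\mathsf p},\qquad|\tilde u_n|\le2M_n^2+CM_n^{\mathsf p}.
\end{equation}

\emph{Convergence.} Let $v_n=\Gamma^{-1}\Delta_n$ be the maximizer of $\Lambda_n$. By Lemma \ref{clt}, $v_n\stab\Gamma^{-1/2}\zeta$. Since $(M_n)$ is tight, \eqref{law} follows once we show that $u_n-v_n\to0$ uniformly on $\{M_n\le M\}$ for each constant $M$. We work on this event.

We have $|\hat u_n|,|v_n|\le M^2$, and $v_n\in\bbU_n$ as soon as $\delta_0\sqrt n>M^2$. Then $\bbZ_n(\hat u_n)\ge\bbZ_n(v_n)$, and \eqref{laq} gives
\[
M^{-1}|\hat u_n-v_n|^2\le\tfrac12(\hat u_n-v_n)^\star\Gamma(\hat u_n-v_n)=\Lambda_n(v_n)-\Lambda_n(\hat u_n)\le4M^7n^{-1/2}.
\]

For the Bayes type estimator, \eqref{laq} and \eqref{up} give, for all $u\in\bbR^{\mathsf p}$,
\[
|z_n(u)-e^{\Lambda_n(u)}|\le e^{M|u|-|u|^2/M}\Big\{|\pi_n(u)-1|+1\wedge\frac{M(|u|^2+|u|^3)}{\sqrt n}\Big\}=:d_n(u).
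\]
The function $d_n$ is nonrandom. The expression in braces is uniformly bounded and tends to $0$ pointwise. Since $e^{\Lambda_n}$ is proportional to a normal density with mean $v_n$, we have $\int(u-v_n)e^{\Lambda_n}du=0$. By \eqref{bb} and dominated convergence,
\[
|\tilde u_n-v_n|=\frac{\big|\int(u-v_n)(z_n-e^{\Lambda_n})\,du\big|}{\int z_n\,du}\le CM^{\mathsf p}\int(|u|+M^2)\,d_n(u)\,du\to0 .
\]
This proves \eqref{law} for both estimators.

Under [H2], \eqref{bml} and \eqref{bb} show that $(u_n)$ is bounded in every $L^q$. Hence $(\psi(u_n))$ is uniformly integrable, and \eqref{mom} follows from \eqref{law}.
\end{proof}

\section{Some remarks on the oscillation condition}

\begin{remark}\label{remsuff}
Under [A2] and [A3], the implication \eqref{eta} covers the usual models, whose coefficients need not be uniformly right-continuous.

(a) Suppose that $\Sigma_t$ is a continuous function of $(t,X_t)$. This function is uniformly continuous on the product of $[0,T]$ and a compact neighborhood of $\calx$. Hence $\eta\ge\delta\wedge(\tau_\delta-\tau)$ for some $\delta>0$, and [O] follows from \eqref{exit}.

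(b) Suppose that $|\Sigma_{\tau+t}-\Sigma_\tau|\le H't^\beta$, where $\beta>0$ and $H'\in\Li$. Then $\eta\ge(T-\tau)\wedge(\lambda/H')^{1/\beta}$, so [O] holds. This includes the case where $a$ and $\tilde a$ are themselves It\^o processes as in [A2](i).
\end{remark}

\begin{remark}\label{remUY}
Right-continuity enters the proof of UY only in their Section 5. There it is used, with Lenglart's inequality, to bound an essential supremum of conditional probabilities. Pathwise right-continuity does not justify this step. The purpose of the step is to verify their condition $[N_1]$(iii), and that condition implies [O].

Indeed, it asserts in particular that there are $c_0,\alpha_0>0$ with the following property. For each $\xi$, outside an event whose probability is $O(n^{-L})$ for every $L$, the process $\xi\cdot X$ has an increment of size $n^{-\alpha_0}$ within $[\tau,\tau+2n^{-c_0}]$. By \eqref{exit}, this interval lies in $[\tau,\tau_\delta]$ outside another such event. Hence $P[R(\xi,\delta)<n^{-\alpha_0}/2]=O(n^{-L})$ for every $L$, which is [O]. So Theorem \ref{th2} contains every case to which the original argument applies.
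\end{remark}

\begin{remark}
Condition [O] is sharp in the model of Example \ref{ex1}. Let $X$ be any process satisfying [A2] with $\tau=0$ and $X_0=0$. Then
\[
R(\pm1,\delta)=\delta\wedge\max_{t\le1}|X_t|\ge\delta\wedge\sqrt{2\Gamma}.
\]
If $\Gamma^{-1/2}\zeta$ has all moments, then $1/\Gamma\in\Li$, and [O] follows. In this model, all moments of $u_n$ therefore converge to finite limits if and only if [O] holds.
\end{remark}

\section*{References}
\begin{description}
\item Adams, R. A. and Fournier, J. J. F. (2003). {\it Sobolev Spaces}. Second edition. Academic Press, Amsterdam.

\item Carbery, A., Christ, M. and Wright, J. (1999). Multidimensional van der Corput and sublevel set estimates. {\it J. Amer. Math. Soc.} {\bf 12}, 981--1015.

\item Dohnal, G. (1987). On estimating the diffusion coefficient. {\it J. Appl. Probab.} {\bf 24}, 105--114.

\item Genon-Catalot, V. and Jacod, J. (1993). On the estimation of the diffusion coefficient for multi-dimensional diffusion processes. {\it Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 29}, 119--151.

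\item Hairer, M. and Pillai, N. S. (2013). Regularity of laws and ergodicity of hypoelliptic SDEs driven by rough paths. {\it Ann. Probab.} {\bf 41}, 2544--2598.

\item Negri, I. and Nishiyama, Y. (2012). Moment convergence of $Z$-estimators and $Z$-process method for change point problems. arXiv:1206.6961.

\item Nguyen, D. (2026). Exact and approximate maximum likelihood estimation for multivariate diffusions under high-frequency sampling. arXiv:2611.22675.

\item Nishiyama, Y. (2010). Moment convergence of $M$-estimators. {\it Statist. Neerlandica} {\bf 64}, 505--507.

\item Norris, J. (1986). Simplified Malliavin calculus. {\it S\'eminaire de Probabilit\'es XX}, Lecture Notes in Math. 1204, 101--130. Springer, Berlin.

\item Revuz, D. and Yor, M. (1999). {\it Continuous Martingales and Brownian Motion}. Third edition. Springer, Berlin.

\item Rootz\'en, H. (1980). Limit distributions for the error in approximations of stochastic integrals. {\it Ann. Probab.} {\bf 8}, 241--251.

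\item Uchida, M. and Yoshida, N. (2012). Nondegeneracy of random field and estimation of diffusion. arXiv:1212.5715. Our references to numbering and wording are to this version. See also: Quasi likelihood analysis of volatility and nondegeneracy of statistical random field, {\it Stochastic Process. Appl.} {\bf 123} (2013), 2851--2876.

\item van der Vaart, A. W. (1998). {\it Asymptotic Statistics}. Cambridge University Press.

\item Yoshida, N. (2011). Polynomial type large deviation inequalities and quasi-likelihood analysis for stochastic differential equations. {\it Ann. Inst. Statist. Math.} {\bf 63}, 431--479.

\item Yoshida, N. (2021). Simplified quasi-likelihood analysis for a locally asymptotically quadratic random field. arXiv:2102.12460.
\end{description}

\end{document}
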